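\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\title[Two lines, two quadrics, and twelve conics]
 {Two lines, two quadrics, and twelve conics:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given two skew lines and a general quadric in $\P^3$, which second quadrics
share with the first infinitely many tangents that meet both lines?
Megyesi, Sottile, and Theobald showed by computer algebra that these
quadrics form a curve of degree 24 in $\P^9$ which splits into 12 plane
conics. We give a short proof by hand that parameterizes each conic.
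The number $12=\binom42\cdot2$ counts the choices of two among four
ramification points and of a sign. For real data, we deduce that
either 4 or 12 of the conics are real.
\end{abstract}

\maketitle

\section*{Introduction}

In~\cite{MST}, Megyesi, Sottile, and Theobald asked when two quadrics in
complex projective space $\P^3$ have infinitely many common tangents among
the \emph{transversals} to two skew lines $\ell_1$ and $\ell_2$, that is,
among the lines meeting both. The transversals are parameterized by
$\ell_1\times\ell_2$, and those tangent to a quadric $Q$ usually form a
curve of bidegree $(2,2)$, the \emph{envelope} of $Q$. The exceptions are
the double planes and the pairs of planes through $\ell_1$ or through
$\ell_2$, to which every transversal is tangent. As in~\cite[\S3]{MST},
these \emph{exceptional} quadrics are left out of the problem.
Our purpose is to give a simple proof of the main theorem of that paper.

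\begin{thm}[Megyesi, Sottile, and Theobald]\label{thm:main}
 Let $\ell_1,\ell_2\subset\P^3$ be skew lines, and let $Q$ be a quadric
 whose envelope is smooth, as it is for general $Q$. Consider the
 non-exceptional quadrics $Q'$ such that infinitely many transversals are
 tangent to both $Q$ and $Q'$. Their closure in the space $\P^9$ of
 quadrics is a union of $12$ distinct smooth plane conics, and hence a
 curve of degree~$24$.
\end{thm}

The proof in~\cite{MST} divides the smooth $(2,2)$-curves into two classes
and finds a normal form for each. It then saturates and factors the
resulting ideals in {\sc Singular}, and checks that the factorization
persists for all admissible values of the parameters.

We treat all smooth envelopes at once. If $Q'=A+2B+D$, where $A$ and $D$
are the restrictions of $Q'$ to the two lines, then the envelope of $Q'$
has equation $B^2-AD=0$. The key observation is that \emph{$Q'$ must meet
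$\ell_1$ in two of the four points over which its envelope is ramified}.
Once these two points are chosen, comparing three coefficients determines
$Q'$ up to a sign and one scalar, and that scalar traces out a conic.

The problem comes from the study of lines tangent to spheres in
computational geometry, surveyed by Sottile and Theobald~\cite{ST}; see
also~\cite{BGLP} for quadrics with infinitely many common tangents.
Several of our ingredients are known. The four ramification points are
classical, and are used in~\cite[\S2]{MST} to construct normal forms; we
reprove the facts we need about them. The scaling action which moves a
quadric along its conic appears in~\cite[\S3]{ST}. Writing a curve as
$B^2-AD=0$ is the classical device for studying contact conics of plane
quartics~\cite[Ch.~6]{Do}, and recovering $B$ from its values at the zeroes
of $A$ parallels the Jacobi--Mumford description of divisors on a
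hyperelliptic curve~\cite[Ch.~IIIa]{Mu}. We have not seen an earlier proof
of Theorem~\ref{thm:main} that avoids the computer.\footnote{We have an
unconfirmed recollection that I.~Dolgachev suggested a geometric
explanation of the twelve components, but we have not seen such an
argument.}

Section~\ref{se:curves} derives the equation of the envelope and its
ramification, and Section~\ref{se:proof} proves Theorem~\ref{thm:main}.
The remaining sections are not needed for that proof.
Section~\ref{se:fiber} shows that the quadrics $Q'$ are smooth and that the
conics occur without multiplicity, and Section~\ref{se:real} counts the
real conics. Results of~\cite{MST} are numbered as in its arXiv version.

\section{Transversals tangent to a quadric}\label{se:curves}

Choose coordinates $w,x,y,z$ on $\P^3$ in which $\ell_1$ is given by
$y=z=0$ and $\ell_2$ by $w=x=0$. Put $u=(w,x)$ and $v=(y,z)$.
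Each quadratic form has a unique decomposition
\[
   Q\ =\ A(u)+2B(u,v)+D(v)
\]
into forms of bidegrees $(2,0)$, $(1,1)$, and $(0,2)$. Its restriction to
the transversal joining $[u]\in\ell_1$ and $[v]\in\ell_2$ is
\[
   Q(\lambda u,\mu v)\ =\ \lambda^2A(u)+2\lambda\mu B(u,v)+\mu^2D(v)\,.
\]
The transversal is \emph{tangent} to $Q$ if this restriction has a double
root or is zero. The envelope of $Q$ is therefore defined by the
$(2,2)$-form
\[
   F_Q\ :=\ B^2-AD\,.
\]

\begin{rem}
 The quadrics with $F_Q=0$ are exactly the exceptional ones. Indeed,
 suppose $B^2=AD$. If $B=0$, then $Q=D$ or $Q=A$ is a pair of planes through
 $\ell_1$ or $\ell_2$. Otherwise $A$ and $D$ are non-zero and coprime, so
 that $A=L^2$, $D=M^2$, and $Q=(L\pm M)^2$ for linear forms $L$ and $M$.
 The converse is immediate.
\end{rem}

A $(2,2)$-form $F$, or the curve it defines, is \emph{smooth} if $F$ and
its gradient $\nabla F$ have no common zero in $\ell_1\times\ell_2$.
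Call $[u]\in\ell_1$ a \emph{ramification point} of $F$ if the binary
quadratic form $F(u,\cdot)$ is the square of a linear form.

\begin{lemma}\label{le:four}
 A smooth $(2,2)$-form $F$ is irreducible, satisfies $F(u,\cdot)\neq0$ for
 all $[u]\in\ell_1$, and has exactly four ramification points.
\end{lemma}

\begin{proof}
 Curves of bidegrees $(a,b)$ and $(2-a,2-b)$ on $\P^1\times\P^1$ have
 intersection number $a(2-b)+b(2-a)$ \cite[Example~V.1.4.3]{Ha}, which is
 positive unless $(a,b)$ is $(0,0)$ or $(2,2)$. So if $F$ were a product of
 two non-constant factors, these would have a common zero, at which $F$
 would be singular. Thus $F$ is irreducible. In particular it has no factor
 of bidegree $(1,0)$, and so $F(u,\cdot)$ is never zero.

 Write $F=\alpha(u)y^2+2\beta(u)yz+\gamma(u)z^2$. The ramification points
 are the zeroes of the binary quartic $\Delta:=\beta^2-\alpha\gamma$.
 Given a zero $u_0$, choose $y,z$ so that $F(u_0,\cdot)=z^2$; this only
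 rescales $\Delta$. Then $\alpha(u_0)=\beta(u_0)=0$ and $\gamma(u_0)=1$,
 whence
 \[
   \nabla\Delta(u_0)=-\nabla\alpha(u_0)
   \qquad\text{and}\qquad
   \nabla F(u_0,(1,0))=(\nabla\alpha(u_0),0,0)\,.
 \]
 The second vector is non-zero by smoothness, and so the first is too.
 Hence every zero of $\Delta$ is simple, and there are four of them.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{se:proof}

Let $\varphi$ be the map sending a non-exceptional quadric $[Q]\in\P^9$ to
its envelope $[F_Q]\in\P^8$. We first determine the fiber of $\varphi$ over
an arbitrary smooth curve, which gives \cite[Theorem~10]{MST}.

\begin{thm}\label{thm:fiber}
 For every smooth $(2,2)$-form $F$, the closure of $\varphi^{-1}([F])$ is a
 union of $12$ distinct smooth plane conics.
\end{thm}

\begin{proof}
 Since $F_{cQ}=c^2F_Q$, the points of the fiber correspond to the forms
 $Q=A+2B+D$, taken up to sign, which satisfy
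 \begin{equation}\label{eq:key}
    B^2-AD\ =\ F\,.
 \end{equation}

 \emph{Step 1. The zeroes of $A$ are two distinct ramification points.}
 Suppose that $A=L^2$ for a linear form $L$, possibly zero. Choose $u\neq0$
 with $L(u)=0$, and then $v\neq0$ with $B(u,v)=0$. Then $F=B^2-L^2D$ is
 singular at $([u],[v])$, a contradiction. So $A$ has exactly two zeroes on
 $\ell_1$. At each of them \eqref{eq:key} gives
 $F(u,\cdot)=B(u,\cdot)^2$, so both are ramification points.

 \smallskip
 \emph{Step 2. Each pair of ramification points gives two families.}
 By Lemma~\ref{le:four} there are $\binom42=6$ pairs. Fix one, and choose
 $w,x$ so that it consists of $[1,0]$ and $[0,1]$. Then
 \[
    F\ =\ w^2p^2+wx\,G+x^2q^2,
 \]
 where $p,q$ are non-zero linear forms and $G$ is a quadratic form in
 $y,z$. The form $A$ has this pair as its zeroes exactly when $A=\tau wx$
 with $\tau\in\C^\times$. Write $B=wb_1+xb_2$ with $b_1,b_2$ linear in
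 $y,z$. Comparing the coefficients of $w^2$, $x^2$, and $wx$ shows
 that~\eqref{eq:key} is equivalent to
 \[
    b_1^2=p^2,\qquad b_2^2=q^2,\qquad \tau D=2b_1b_2-G\,.
 \]
 Replacing $Q$ by $-Q$ if necessary, we may assume that $b_1=p$, and then
 $b_2=\eps q$ with $\eps=\pm1$. The quadrics in the fiber which pass
 through our pair are therefore exactly
 \begin{equation}\label{eq:family}
    Q\ =\ \tau\,wx\,+\,2B_\eps\,+\,\tau^{-1}D_\eps\,,
    \qquad \tau\in\C^\times,\quad \eps=\pm1\,,
 \end{equation}
 where $B_\eps:=wp+\eps xq$ and $D_\eps:=2\eps pq-G$.

 \smallskip
 \emph{Step 3. The twelve families are dense in distinct conics.}
 We have $D_\eps\neq0$, as otherwise $F=B_\eps^2$. The forms $wx$,
 $2B_\eps$, $D_\eps$ are thus non-zero and of different bidegrees, so they
 are a basis for a plane in $\P^9$. In this basis the
 family~\eqref{eq:family} consists of the points $[\tau,1,\tau^{-1}]$, and
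 its closure is the smooth conic $X_0X_2=X_1^2$.

 A quadric in the fiber determines its pair, which is its intersection with
 $\ell_1$. It then determines $\eps$, because $wp+xq$ and $wp-xq$ are not
 proportional. So the $6\cdot2=12$ families are disjoint. As each omits
 only two points of its conic, the conics are distinct.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
 By Lemma~\ref{le:four}, $F_Q$ is irreducible. Hence a non-zero form
 $F_{Q'}$ vanishes at infinitely many points of the envelope of $Q$ if and
 only if $F_Q$ divides it, that is, if and only if $\varphi(Q')=[F_Q]$.
 Now apply Theorem~\ref{thm:fiber}.

 It remains to see that a general quadric has a smooth envelope.
 Smoothness is a Zariski open condition, and by Theorem~\ref{thm:fiber}
 every smooth $(2,2)$-curve is an envelope, so one smooth form suffices.
 Take
 \begin{equation}\label{eq:example}
    (x^2-w^2)y^2\ \pm\ (x^2-s^2w^2)z^2,\qquad s\notin\{0,1,-1\}\,.
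 \end{equation}
 At a singular point the derivatives in $y$ and $z$ would force $yz=0$, and
 those in $w$ and $x$ would then force $w=x=0$, which is impossible.
\end{proof}

\section{The quadrics with a given envelope}\label{se:fiber}

The next result shows that Theorem~\ref{thm:main} is unchanged if we admit
only smooth quadrics $Q'$, and that the degree is still 24 if components
are counted with multiplicity.

\begin{prop}
 If $F$ is smooth, then every quadric in $\varphi^{-1}([F])$ is smooth, and
 this fiber is reduced as a scheme.
\end{prop}

\begin{proof}
 The quadric~\eqref{eq:family} satisfies
 \[
    \tau Q\ =\ (\tau w+2\eps q)(\tau x+2p)+D_{-\eps}(y,z)\,.
 \]
 By Step~1 with the two lines interchanged, $D_{-\eps}$ has rank 2.
 Hence $Q$ has rank 4.

 For the second claim it suffices to show that the map $Q\mapsto F_Q$ from
 $\C^{10}$ to $\C^9$ has surjective differential at each solution
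 of~\eqref{eq:key}. A vector $(A',B',D')$ in the kernel satisfies
 \[
    2BB'\ =\ A'D+AD'.
 \]
 Let $[u]$ be either zero of $A$, and choose $v\neq0$ with $B(u,v)=0$. Then
 $D(v)\neq0$, since a common zero of $A,B,D$ is a singular point of $F$.
 Thus $A'(u)=0$, and as $B(u,\cdot)\neq0$ we also get $B'(u,\cdot)=0$.
 This holds at both zeroes, so $B'=0$ and $A'=cA$ for some $c\in\C$, and
 then $D'=-cD$. The kernel is one-dimensional, as required.
\end{proof}

\begin{example}
 We compare~\eqref{eq:family} with the computer output in~\cite{MST}, which
 concerns the normal form
 \[
    s\,w^2z^2+wx\bigl((1-t)y^2-2yz+(1-s)z^2\bigr)+t\,x^2y^2.
 \]
 For the pair $[1,0],[0,1]$ we have $p=\sqrt s\,z$ and $q=\sqrt t\,y$.
 Writing $D=hy^2+2kyz+lz^2$, we find
 $[h,k,l]=[\,t-1,\ 1+\eps\sqrt s\sqrt t,\ s-1\,]$. These two points
 satisfy
 \[
    -(s-1)^2k^2+2(s-1)kl+(st-1)l^2\ =\ 0\,,
 \]
 and the left side is the first of the six quadratic polynomials printed by
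 {\sc Singular} in the appendix of~\cite{MST}.
\end{example}

\section{Real smooth $(2,2)$-curves}\label{se:real}

Suppose that $\ell_1$, $\ell_2$, and the smooth form $F$ are real. Call one
of the twelve conics \emph{real} if complex conjugation preserves it. Such
a conic contains the real point $[A]$, and hence infinitely many real
quadrics. If $u$ is a real vector representing a ramification point, then
$F(u,\cdot)$ is $+1$ or $-1$ times the square of a real linear form. We
call this factor the \emph{sign} of $[u]$.

\begin{thm}\label{thm:real}
 If the four ramification points are real and have the same sign, then all
 $12$ conics are real. Otherwise exactly $4$ are real.
\end{thm}

\begin{proof}
 A conic is determined by its pair and by $B_\eps$ up to a scalar. It is
 therefore real exactly when conjugation preserves its pair and
 $\overline{B_\eps}$ is proportional to $B_\eps$.

 For a pair of non-real conjugate points, we may take $w,x$ to be conjugate
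 linear forms and $q=\overline p$. Then $\overline{B_\eps}=\eps B_\eps$.
 For a pair of real points with signs $\sigma_1,\sigma_2$, take $w,x$ real.
 Then $\overline p=\sigma_1p$ and $\overline q=\sigma_2q$, so
 $\overline{B_\eps}=\sigma_1B_{\eps\sigma_1\sigma_2}$. Call a pair
 \emph{good} if its points are non-real and conjugate, or real and of the
 same sign. We have shown that a good pair gives two real conics, and that
 any other pair gives none.

 The zeroes of $\Delta$ are simple, so the real ones are matched in pairs
 as the endpoints of the arcs of $\ell_1(\R)$ on which $\Delta<0$. Along
 such an arc $F(u,\cdot)$ is definite, so the two endpoints have the same
 sign. Thus the four ramification points can always be split into two good
 pairs. If a third pair is good, it contains one point from each of these
 two. All four points are then real and of the same sign, in which case all
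 six pairs are good.
\end{proof}

\begin{example}
 The form~\eqref{eq:example} is real when $s$ is real or purely imaginary.
 At the ramification points $[1,1]$ and $[1,-1]$ it restricts to
 $\pm(1-s^2)z^2$, and at $[1,s]$ and $[1,-s]$ to $(s^2-1)y^2$. So all 12
 conics are real when $s$ is real and the minus sign is chosen, and exactly
 4 are real in the other three cases. This recovers
 \cite[Theorem~12]{MST}, obtained there from four further computer
 calculations.
\end{example}

\end{document}
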